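\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{mathtools,amsthm,amssymb,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newcommand{\myparagraph}[1]{\par\smallskip\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\inter}[1]{\llbracket #1 \rrbracket}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\mv}{\mathsf{mv}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\PT}{\textsc{Ptime}}
\newcommand{\EXPT}{\textsc{EXPtime}}

\title{Bounded-Regret Determinization of Max-Plus Automata\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

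\begin{document}
\maketitle

\begin{abstract}
A max-plus automaton is $r$-regret determinizable if a finite-memory strategy
can build its runs letter by letter and always end within $r$ of the best
accepting run. Filiot, Jecker, Lhote, P\'erez and Raskin (LICS 2017) showed that
the existence of such an $r$ is decidable in \EXPT. They left open the exact
complexity, and whether $r$ may have to be exponential.

We show that the problem is \PT-complete, with weights written in binary. For a
positive instance with $n$ states and weights of absolute value at most $W$, our
algorithm returns a determinizer with at most $n^2$ states and regret at most
$4n^2W$. Both bounds are optimal up to a constant factor. We also show that
winning their Joker game, which was known to be necessary for bounded regret, is
sufficient. Finally, we deduce that history-determinism of limit-average
automata is decidable in polynomial time and is characterized by the two-token
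game, which answers a question of Boker and Lehtinen.
\end{abstract}

\section{Introduction}

\myparagraph{Weighted automata}
A max-plus automaton (WA) is a finite automaton whose transitions carry
integers. It maps a word to the largest total weight of an accepting run on that
word. Deterministic WA (DWA) are less expressive than WA, but they are the ones
that can be composed with a game arena, as quantitative synthesis requires.
Whether a given WA has an equivalent DWA was only recently shown to be
decidable, by Almagor, Arbel and Sheinvald~\cite{aas26a}, who then gave a
primitive recursive upper bound~\cite{aas26b}.

\myparagraph{Regret determinization}
A more demanding way to remove non-determinism is to resolve it online. Adam
spells a word, and Eve answers each letter with a transition. Her \emph{regret}
is the largest amount by which her run can fall short of the value of the word.
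Regret $0$ is the quantitative form of the good-for-games property~\cite{hp06},
also called history-determinism. Aminof, Kupferman and Lampert~\cite{akl10}
decide it in polynomial time, using the fact that a $0$-regret strategy can
always be obtained by deleting transitions.

Filiot, Jecker, Lhote, P\'erez and Raskin~\cite{fjlpr17} studied positive
regret. They proved that deciding whether regret $r$ is achievable is
\EXPT-complete, even for a fixed $r>0$. They also proved that the
\emph{existential regret problem}, which asks whether some finite regret is
achievable, is in \EXPT~\cite[Theorem~7]{fjlpr17}. Their algorithm first solves
a \emph{Joker game}, which Eve must win if her regret is to be finite. If she
wins, it builds an equivalent DWA of exponential size and solves an energy game
against it. They left two gaps open: the complexity lies between \PT{} and
\EXPT, and the regret that may be needed lies between quadratic and exponential.
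To our knowledge, neither gap has been narrowed since.

\begin{example}\label{ex:guess}
With positive regret, deleting transitions is no longer enough. For $k\ge2$, let
$\calM_k$ have alphabet $\{1,\dots,k,\#\}$ and states $s_1,\dots,s_k$,
$g_1,\dots,g_k$, $d_1,\dots,d_k$. All states are final and $s_1$ is initial. For
all $x,y\in\{1,\dots,k\}$, the transitions are
\[
\begin{array}{lll}
s_i\tr{\#,0}s_{i+1}\ \ (i<k), & s_k\tr{\#,0}g_x, & s_i\tr{y,0}d_y\ \ (i\le k),\\
g_x\tr{x,1}d_x, & g_x\tr{y,0}s_1\ \ (y\ne x), & g_x\tr{\#,0}d_x,\\
d_x\tr{x,1}d_x, & d_x\tr{y,0}d_y\ \ (y\ne x), & d_x\tr{\#,0}d_x.
\end{array}
\]
The states $d_x$ count how often a number equals the previous number. The only
choice is at $s_k$, where Eve guesses the next number. If she always guesses the
last number she has seen, her regret is at most $2$. To keep her regret finite
she has to carry this number along $s_1,\dots,s_k$, which takes $k^2$ states
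(Proposition~\ref{pro:tight}).
\end{example}

\myparagraph{Contributions}
We close both gaps. Let $n$ be the number of states and $W$ the largest absolute
value of a weight. The existential regret problem is \PT-complete
(Theorems~\ref{thm:main} and~\ref{thm:hard}). On a positive instance the
algorithm returns a determinizer with at most $n^2$ states and regret at most
$4n^2W$, and these orders of magnitude are optimal
(Proposition~\ref{pro:tight}). The main idea is to let Adam play \emph{random}
letters. An optimal strategy in the resulting Markov decision process reveals a
deterministic part of the automaton that is, up to a constant, optimal on every
word. Repeating this gives a DWA with at most $n$ states that stays within a
constant of the input. It replaces the exponential DWA of~\cite{fjlpr17}.

We then show that Eve wins the Joker game if and only if she can achieve finite
regret, and that otherwise the regret of each of her strategies grows at least
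linearly (Theorem~\ref{thm:joker}). This has consequences on infinite words.
Boker and Lehtinen~\cite[Section~6]{bl23} ask whether the two-token game
characterizes history-determinism of limit-average automata. We prove that it
does, that the property is decidable in polynomial time, and that such automata
can be determinized without increasing the number of states
(Theorem~\ref{thm:limavg}). In contrast, the limit-average regret problem with a
threshold given as input is undecidable~\cite{hpr17}.

\myparagraph{Other related works}
Joker games originate in the work of Kuperberg and Skrzypczak~\cite{ks15}.
Two-token games were introduced by Bagnol and Kuperberg~\cite{bk18}, and they
characterize history-determinism of all parity automata~\cite{lp25}. We borrow
two devices from this line of research: composing strategies by letting tokens
follow one another~\cite{bk18,ajp24}, and using a second token as the memory of
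a determinizer~\cite{ks15,ajp24}. Example~\ref{ex:guess} is in the spirit of the
B\"uchi automaton of~\cite{bkks13} that is history-deterministic but cannot be
determinized by deleting transitions. Polynomial-time algorithms for mean-payoff
games have recently been announced (see~\cite{comin26} and the references
therein). We do not rely on them: our algorithm only solves linear programs,
longest-path problems, and safety and co-B\"uchi games.

\section{Preliminaries}

\myparagraph{Automata}
An \emph{automaton} is a tuple $\calN=(Q,I,A,\Delta,w,F)$ with states $Q$,
initial states $I$, alphabet $A$, transitions $\Delta\subseteq Q\times A\times
Q$, weights $w:\Delta\to\mathbb{Z}$ written in binary, and final states $F$. We
put $n=|Q|$ and let $W$ be the largest absolute value of a weight. If
$(p,a,p')\in\Delta$, we write $p\tr{a}p'$, call $p'$ an \emph{$a$-successor} of
$p$, and say that $p$ \emph{reads} $a$. The weight $w(\varrho)$ of a run is the
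sum of the weights of its transitions. A run is \emph{initial} if it starts in
$I$, and \emph{accepting} if it also ends in $F$. The function
$\inter{\calN}:A^*\to\mathbb{Z}\cup\{-\infty\}$ maps a word to the largest
weight of an accepting run on it, and to $-\infty$ if there is none. The
automaton is \emph{deterministic} if it has one initial state and every state
has at most one $a$-successor for each $a$.

For any automaton, a state in subscript means that this state is made the only
initial state. We abbreviate $\inter{\calN_q}$ by $f_q$.

\myparagraph{Determinization with regret}
A \emph{homomorphism} from $\calD$ to $\calN$ is a map $\mu$ on states that
sends initial states to initial states, final states to final states, and
transitions to transitions with the same letter and weight. We write
$\Hom(\calN)$ for the set of deterministic automata with a homomorphism to
$\calN$. Each $\calD\in\Hom(\calN)$ satisfies $\inter{\calD}\le\inter{\calN}$.
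It is an \emph{$r$-regret determinizer} if moreover
$\inter{\calN}\le\inter{\calD}+r$, in which case the two automata accept the
same words. By a \emph{determinizer} we mean an $r$-regret determinizer for some
$r\in\mathbb{N}$. As in~\cite{fjlpr17}, an automaton that has a determinizer is
called \emph{approximately $\Hom$-determinizable}. The existential regret
problem asks whether a given automaton has this property.

Removing the states that lie on no accepting run does not change the answer, and
the case of an empty language is trivial. We therefore \textbf{assume that
$\calN$ is trim} and non-empty. In particular, no $f_q$ is identically
$-\infty$.

\myparagraph{Comparison up to a constant}
Write $f\lesssim g$ if $f\le g+c$ for some $c\in\mathbb{N}$, and $f\approx g$ if
$f\lesssim g\lesssim f$. For a word $u$, let $u^{-1}f$ be the function
$v\mapsto f(uv)$. The operation $u^{-1}$ preserves $\lesssim$. If there is a run
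from $q$ to $q'$ on $u$, then $f_{q'}\lesssim u^{-1}f_q$, and in a deterministic
automaton this holds with $\approx$. We call a state $p$ \emph{good} if
$\calN_p$ has a determinizer.

\begin{lemma}\label{lem:good}
Let $\calD$ be a trim determinizer of $\calN_p$ with homomorphism $\mu$, and let
$d$ be the state it reaches on a word $u$. Then $\mu(d)$ is good and
$\inter{\calD_d}\approx f_{\mu(d)}\approx u^{-1}f_p$. Moreover, if
$\mu(d)\tr{a}t$, then $\calD$ has a transition $d\tr{a}d'$, and $f_t\lesssim
f_{\mu(d')}$.
\end{lemma}
\begin{proof}
We have $\inter{\calD_d}\le f_{\mu(d)}\lesssim u^{-1}f_p\approx
u^{-1}\inter{\calD}\approx\inter{\calD_d}$. So these functions are all
equivalent, and $\calD_d$ is a determinizer of $\calN_{\mu(d)}$. If
$\mu(d)\tr{a}t$, then $f_t\lesssim a^{-1}\inter{\calD_d}$. Since $f_t$ is not
identically $-\infty$, the state $d$ has an $a$-successor $d'$, and
$f_t\lesssim\inter{\calD_{d'}}\le f_{\mu(d')}$.
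\end{proof}

\myparagraph{Games \& Markov decision processes}
We use three classical results about finite arenas.
\begin{enumerate}[label=(F\arabic*),nosep]
\item Suppose Eve must avoid given vertices and use given edges only finitely
often. In polynomial time one can decide whether she wins and, if so, compute a
positional winning strategy~\cite{gtw02}.
\item In an \emph{energy game}, edges have integer weights, and Eve must keep
the sum of an initial credit and the weights seen so far non-negative. If no
finite credit lets her win from a vertex, then from that vertex Adam can force
the limit superior of the average weight to be
negative~\cite{em79,bflms08}.
\item In a Markov decision process (MDP) with rational probabilities and
rewards, the \emph{gain} of a strategy is the limit inferior of its expected
average reward. Some positional deterministic strategy maximizes the gain from
all states simultaneously, among all history-dependent strategies. One can be
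computed in polynomial time by linear
programming~\cite{hk79},~\cite[Chapter~9]{puterman94}.
\end{enumerate}

\section{Deciding approximate $\Hom$-determinizability}

In this section we show that the existential regret problem is \PT-complete, and
we determine the regret and the size that determinizers may need.

\subsection{Upper bound}

\begin{theorem}\label{thm:main}
The existential regret problem is in \PT. For a positive instance $\calN$, one
can compute in polynomial time
\begin{enumerate}[nosep]
\item a $4n^2W$-regret determinizer of $\calN$ with at most $n^2$ states, and
\item a deterministic automaton with at most $n$ states that accepts the same
words as $\calN$ and whose value on each of them is within $2n^2W$ of
$\inter{\calN}$.
\end{enumerate}
\end{theorem}

We first show that a candidate for the second item can be checked, and turned
into a determinizer, in polynomial time. We then construct a candidate in at
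most $n$ rounds.

\myparagraph{Comparing with a deterministic automaton}
Let $\calE$ be a deterministic automaton with $m$ states and a weight function
$w_\calE$ with values in $[-W,W]$. The graph $\calN\times\calE$ has an edge
$(q,e)\tr{a}(q',e')$ of weight $w(q,a,q')-w_\calE(e,a,e')$ whenever $q\tr{a}q'$
in $\calN$ and $e\tr{a}e'$ in $\calE$.

\begin{lemma}\label{lem:compare}
We have $f_q\lesssim\inter{\calE_e}$ if and only if $\calE_e$ accepts every word
that $\calN_q$ accepts and no cycle of positive weight is reachable from $(q,e)$
in $\calN\times\calE$. This is decidable in polynomial time, and it implies
$f_q\le\inter{\calE_e}+2nmW$.
\end{lemma}
\begin{proof}
Suppose the two conditions hold. Every accepting run from $q$ then gives a path
from $(q,e)$. Deleting cycles does not decrease the weight of this path, so its
weight is at most $2nmW$. Conversely, $f_q\lesssim\inter{\calE_e}$ implies the
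inclusion of languages. Suppose that $u$ leads from $(q,e)$ to a vertex
$(q',e')$ with a positive cycle labelled $v$, and let $z$ be accepted from $q'$.
Then $f_q(uv^iz)-\inter{\calE_e}(uv^iz)$ tends to infinity, a contradiction.
Inclusion in a deterministic automaton and the existence of a positive cycle can
both be tested in polynomial time.
\end{proof}

When no positive cycle is reachable from $(q,e)$, we use the standard
reweighting by potentials. Let $h(x)$ be the largest weight of a path from
$(q,e)$ to a reachable vertex $x$. The \emph{reduced weight} of an edge from $x$
to $y$ is its weight plus $h(x)-h(y)$. Reduced weights are non-positive
integers, computable in polynomial time. The weight and the reduced weight of a
path differ by a bounded amount, and they coincide on cycles.

\begin{lemma}\label{lem:follow}
Suppose that $f_q\lesssim\inter{\calE_e}$ and that every state of $\calE$ can
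reach a final state. One can decide in polynomial time whether it holds that $q$
is good and $f_q\approx\inter{\calE_e}$. If so, one can compute in polynomial
time some $\calD\in\Hom(\calN_q)$ with at most $nm$ states such that
$\inter{\calE_e}\le\inter{\calD}+2nmW$.
\end{lemma}
\begin{proof}
Consider the following game from $(q,e)$. At a vertex $(p,t)$, Adam picks a
letter that $t$ reads, and Eve picks an outgoing edge with this letter. A player
who cannot move loses. Eve must avoid the vertices where $t$ is final and $p$ is
not, and she must use edges of negative reduced weight only finitely often. By
(F1), the game can be solved in polynomial time.

Suppose that $q$ is good and $f_q\approx\inter{\calE_e}$, and let Eve follow a
determinizer of $\calN_q$. Every word Adam can play extends to a word accepted
by $\calE_e$, hence by the determinizer. So she can always move, and she avoids
the forbidden vertices. On words accepted by $\calE_e$, the weight of the play
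is bounded from below by a constant, and thus so is its reduced weight. This
bounds the number of edges of negative reduced weight in every play, so she
wins.

Suppose now that Eve wins, and fix a positional winning strategy. The vertices
and edges reachable under it form a deterministic automaton $\calD$, whose
weights and final states we take from the first component. Then
$\calD\in\Hom(\calN_q)$, and $\calD$ accepts every word that $\calE_e$ accepts.
No cycle of $\calD$ contains an edge of negative reduced weight, as Adam could
repeat it forever. So all these cycles have weight $0$ in $\calN\times\calE$,
and every path of $\calD$ has weight at least $-2nmW$ there. Hence
$f_q\lesssim\inter{\calE_e}\le\inter{\calD}+2nmW\le f_q+2nmW$. It follows that
$q$ is good and $f_q\approx\inter{\calE_e}$.
\end{proof}

\myparagraph{Monitors}
A \emph{monitor} is a deterministic automaton $\calE$, with no designated
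initial state, such that
\begin{itemize}[nosep]
\item its set of states $U$ is a subset of $Q$, its final states are $U\cap F$,
and its weights lie in $[-W,W]$;
\item every $e\in U$ is good and satisfies $\inter{\calE_e}\approx f_e$.
\end{itemize}
Its transitions need not be transitions of $\calN$, and $U$ may be empty. A
state $s\in Q$ is \emph{covered} if it is good and $f_s\approx f_e$ for some
$e\in U$. We fix one such $e$ and call it $e(s)$. Let $S\supseteq U$ be the set
of covered states. By Lemmas~\ref{lem:compare} and~\ref{lem:follow}, in
polynomial time we can compute $S$ and $e(\cdot)$, and decide $f_q\lesssim f_s$
for all $q\in Q$ and $s\in S$.

\begin{proposition}\label{pro:extend}
Given a monitor, one can in polynomial time either compute a monitor with more
states, or correctly report that all good states are covered.
\end{proposition}

Until this proposition is proved, we fix the monitor $\calE$ and the sets $U$
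and $S$.

\myparagraph{Dominant transitions}
Eve would like to move only to successors whose function is greatest for
$\lesssim$. We approximate this order using the comparisons we can compute.
Write $q\sqsubseteq_0p$ if the following three conditions hold:
\begin{enumerate}[label=(\roman*),nosep]
\item if $q\in F$, then $p\in F$;
\item for all $s\in S$, if $f_p\lesssim f_s$, then $f_q\lesssim f_s$;
\item if $q\in S$ and $f_p\lesssim f_q$, then $p\in S$.
\end{enumerate}
Let $\sqsubseteq$ be the largest \emph{simulation} contained in
$\sqsubseteq_0$. Being a simulation means that whenever $q\sqsubseteq p$ and
$q\tr{a}q'$, there is a transition $p\tr{a}p'$ with $q'\sqsubseteq p'$. This
relation is computed in polynomial time by repeatedly deleting pairs that
violate the requirement. Write $q\equiv p$ if $q\sqsubseteq p\sqsubseteq q$. A
transition $p\tr{a}p'$ is \emph{dominant} if $p''\sqsubseteq p'$ for every
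$a$-successor $p''$ of $p$.

\begin{lemma}\label{lem:sim}
The relation $\sqsubseteq$ is a preorder with the following properties.
\begin{enumerate}[nosep]
\item If $p$ is good and $f_q\lesssim f_p$, then $q\sqsubseteq p$.
\item Let $q\equiv p$. If $q\in F$, then $p\in F$. If $q\in S$, then $p\in S$
and $f_q\approx f_p$.
\item If $q\equiv p$ and $p\tr{a}p'$ is dominant, then $q$ has a dominant
$a$-transition, and every such transition leads to a state $q'\equiv p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Simulations are closed under composition, so it suffices to show that
$\sqsubseteq_0$ is a preorder. Only the transitivity of (iii) needs an argument.
Let $t\sqsubseteq_0q\sqsubseteq_0p$ with $t\in S$ and $f_p\lesssim f_t$.
Condition (ii) for $(q,p)$ gives $f_q\lesssim f_t$. Then (iii) for $(t,q)$ gives
$q\in S$, and (ii) for $(t,q)$ with $s=q$ gives $f_t\lesssim f_q$. Hence
$f_p\lesssim f_q$, and (iii) for $(q,p)$ gives $p\in S$.

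1) Let $p$ be good and $f_q\lesssim f_p$. Condition (i) follows by evaluating at
the empty word, and (ii) is clear. Under the premise of (iii), the good state
$p$ satisfies $f_p\approx f_q\approx f_{e(q)}$, so it is covered. It remains to
see that such pairs $(q,p)$ form a simulation. If $q\tr{a}q'$, then
$f_{q'}\lesssim a^{-1}f_p$, so $p$ reads $a$. By Lemma~\ref{lem:good}, $p$ has a
good $a$-successor $p'$ with $f_{p'}\approx a^{-1}f_p$, and thus
$f_{q'}\lesssim f_{p'}$.

2) The first claim is (i). Let $q\in S$. Condition (ii) for $(p,q)$ with $s=q$
gives $f_p\lesssim f_q$, and (iii) for $(q,p)$ gives $p\in S$. By symmetry,
$f_q\lesssim f_p$.

3) Since $p\sqsubseteq q$, there is a transition $q\tr{a}q_1$ with
$p'\sqsubseteq q_1$. Since $q\sqsubseteq p$ and $p\tr{a}p'$ is dominant, every
$a$-successor $q'$ of $q$ satisfies $q'\sqsubseteq p'\sqsubseteq q_1$. So
$q\tr{a}q_1$ is dominant. If $q\tr{a}q'$ is dominant, then also
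$q_1\sqsubseteq q'$, and $q'\equiv p'$.
\end{proof}

Let $q\notin S$. A letter $a$ is \emph{inner} at $q$ if some dominant
$a$-transition from $q$ ends outside $S$. It is \emph{outer} at $q$ if some
dominant $a$-transition from $q$ ends in $S$. By Lemma~\ref{lem:sim}, no letter
is both, and $\equiv$-equivalent states have the same inner letters and the same
outer letters.

\myparagraph{Playing against random letters}
Consider the following process on $Q\setminus S$. At a state $q$, a letter $a$
is drawn uniformly among the inner letters at $q$. Eve then picks a dominant
transition $q\tr{a}q'$, receives the reward $w(q,a,q')$, and moves to $q'$. If
$q$ has no inner letter, all further rewards are $0$. This is an MDP whose
states are the pairs $(q,a)$ with $a$ inner at $q$, together with one absorbing
state. By (F3), we compute an optimal positional strategy. Let $\tau(q,a)$ be
the successor it picks.

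We extend $\calE$ to a deterministic automaton $\calE'$ by adding the states of
$Q\setminus S$, of which those in $F$ are final. A new state $q$ has the
following transitions.
\begin{itemize}[nosep]
\item For each inner letter $a$, it has the transition $q\tr{a}\tau(q,a)$, with
its weight in $\calN$.
\item For each outer letter $a$, we fix a dominant transition $q\tr{a}s$ of
$\calN$. Then $s\in S$, and $\calE'$ has a transition $q\tr{a}e(s)$ of weight
$w(q,a,s)$.
\end{itemize}
Using Lemma~\ref{lem:compare}, we compute
\[
T=\{q\in Q\setminus S\mid f_q\lesssim\inter{\calE'_q}\}.
\]

\begin{lemma}\label{lem:sound}
No transition of $\calE'$ leaves $U\cup T$, and the restriction of $\calE'$ to
$U\cup T$ is a monitor.
\end{lemma}
\begin{proof}
Transitions from $U$ and transitions on outer letters end in $U$. If $q\in T$
and $q'=\tau(q,a)$, then $f_{q'}\lesssim a^{-1}f_q\lesssim
a^{-1}\inter{\calE'_q}\approx\inter{\calE'_{q'}}$, so $q'\in T$.

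Let $q\in T$. In $\calE'_q$, redirect each transition that was obtained from a
dominant transition into some $s\in S$, so that it enters a fresh copy of a
determinizer of $\calN_s$ instead of $e(s)$. Then delete $U$. The resulting
automaton $\calD$ belongs to $\Hom(\calN_q)$. Since
$f_s\approx\inter{\calE_{e(s)}}$ for all $s\in S$, we have
$\inter{\calD}\approx\inter{\calE'_q}$. Hence
$f_q\lesssim\inter{\calE'_q}\approx\inter{\calD}\le f_q$. So $q$ is good and
$\inter{\calE'_q}\approx f_q$.
\end{proof}

The next lemma is the step where optimality on average yields optimality on all
words.

\begin{lemma}\label{lem:progress}
If some good state is not covered, then $T\neq\varnothing$.
\end{lemma}
\begin{proof}
Let $p\notin S$ be good. Let $\calD$ be a trim determinizer of $\calN_p$, with
initial state $d_0$ and homomorphism $\mu$. By Lemma~\ref{lem:good} and
Lemma~\ref{lem:sim}(1), $\mu$ maps every transition of $\calD$ to a dominant
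transition.

Let $G$ be the subgraph of $\calN\times\calD$ generated from $(p,d_0)$ by the
edges $(q,d)\tr{a}(\tau(q,a),d')$, where $a$ is inner at $q$ and $d\tr{a}d'$. By
induction and Lemma~\ref{lem:sim}(3), every vertex $(q,d)$ of $G$ satisfies
$q\equiv\mu(d)$. So $q$ and $\mu(d)$ both lie outside $S$ and have the same
inner letters. By Lemma~\ref{lem:good}, $d$ reads all these letters. Thus
$(q,d)$ has exactly one outgoing edge for each inner letter. Add a loop of
weight $0$ to each vertex with no outgoing edge, and view $G$ as a Markov chain
that starts at $(p,d_0)$ and picks edges uniformly.

The first component of this chain is distributed as the process from $p$ under
$\tau$. The image under $\mu$ of the second component is distributed as the
process from $p$ under another strategy, namely the one that runs $\calD$ on the
letters drawn. The chain is finite, so its expected average weight converges,
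and the limit is the gain of the first strategy minus that of the second. As
$\tau$ is optimal, this limit is non-negative.

On the other hand, $f_p\lesssim\inter{\calD}$, so $G$ has no positive cycle by
Lemma~\ref{lem:compare}. Passing to reduced weights makes all weights
non-positive and does not change the limit. Let $B$ be a bottom strongly
connected component of $G$. Each edge of $B$ has a positive expected long-run
frequency, so its reduced weight must be $0$. Therefore the weights of the paths
in $B$ are bounded in absolute value.

Pick $(q,d)\in B$, reached from $(p,d_0)$ on some word $u$. By
Lemma~\ref{lem:good}, $f_q\lesssim u^{-1}f_p\approx\inter{\calD_d}$. To conclude
that $q\in T$, we show that $\inter{\calD_d}\lesssim\inter{\calE'_q}$. Let $v$
be accepted by $\calD_d$. Let $v_1$ be the longest prefix of $v$ that labels a
path of $G$ from $(q,d)$, and let $(q_1,d_1)\in B$ be the end of this path. The
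weights that $\calE'_q$ and $\calD_d$ collect on $v_1$ differ by a bounded
amount. There are two cases.
\begin{itemize}[nosep]
\item If $v=v_1$, then $\mu(d_1)\in F$. So $q_1\in F$, and $\calE'_q$ accepts
$v$.
\item Otherwise $v=v_1av_2$, where $d_1\tr{a}d_2$ and $a$ is not inner at $q_1$.
The transition $\mu(d_1)\tr{a}\mu(d_2)$ is dominant. By Lemma~\ref{lem:sim}(3),
$a$ is outer at $q_1$, and $\calE'$ moves to $e(s)$ for some $s\in S$ with
$s\equiv\mu(d_2)$. By Lemma~\ref{lem:sim}(2), $\inter{\calD_{d_2}}\le
f_{\mu(d_2)}\approx f_s\approx\inter{\calE_{e(s)}}$.
\end{itemize}
Only finitely many pairs $(d_2,s)$ occur. So in both cases
$\inter{\calD_d}(v)-\inter{\calE'_q}(v)$ is bounded from above independently of
$v$.
\end{proof}

Proposition~\ref{pro:extend} follows. If $T\ne\varnothing$, then
Lemma~\ref{lem:sound} gives a larger monitor. If $T=\varnothing$, then all good
states are covered by Lemma~\ref{lem:progress}.

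\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from the empty monitor and apply Proposition~\ref{pro:extend} repeatedly.
A monitor has at most $n$ states and weights in $[-W,W]$. So in polynomial time
we reach a monitor $\calE$ for which $S$ is the set of all good states.

The automaton $\calN$ has a determinizer if and only if there is $p\in I\cap S$
such that $f_q\lesssim f_p$ for all $q\in I$. Indeed, for such a state $p$,
every determinizer of $\calN_p$ is one of $\calN$. Conversely, let $\calD$ be a
determinizer of $\calN$, and let $p$ be the image of its initial state. Then
$f_q\le\inter{\calN}\lesssim\inter{\calD}\le f_p$ for all $q\in I$, and the case
$q=p$ shows that $p$ is good. The condition can be checked in polynomial time.

Suppose it holds for $p$, and let $e=e(p)$. Apply Lemma~\ref{lem:compare} to
$(q,e)$ for each $q\in I$, and Lemma~\ref{lem:follow} to $(p,e)$. We obtain
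$\calD\in\Hom(\calN)$ with at most $n^2$ states such that
\[
\inter{\calN}\le\inter{\calE_e}+2n^2W
\qquad\text{and}\qquad
\inter{\calE_e}\le\inter{\calD}+2n^2W\le\inter{\calN}+2n^2W.
\]
The automata $\calD$ and $\calE_e$ are as required.
\end{proof}

In particular, the $r$-regret problem, which is \EXPT-complete in general, is in
\PT{} on the instances with $r\ge4n^2W$.

\subsection{Lower bounds}

Hardness for \PT{} is mentioned in~\cite{fjlpr17}. We include a short proof.

\begin{theorem}\label{thm:hard}
The existential regret problem is \PT-hard, even if all weights are $0$.
\end{theorem}
\begin{proof}
We reduce from the value problem for monotone circuits of fan-in
two~\cite{gol77}. The alphabet is $\{0,1\}$ and all states are final. The states
are the gates, the constants $\top$ and $\bot$, and two more states $y_0,y_1$.
The output gate is initial. An OR gate goes to both of its inputs on both
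letters, and an AND gate goes to its input number $b$ on the letter $b$. On both
letters, $\top$ loops and $\bot$ goes to $y_0$ and to $y_1$. The state $y_b$
reads only $b$, on which it goes to $\top$. This automaton accepts every word.

If the circuit is true, choosing a true input at every true OR gate gives a
$0$-regret determinizer. If it is false, then any $\calD\in\Hom(\calN)$ that
reads all words can be driven through false gates to a state mapped to $\bot$,
and then to one mapped to some $y_b$. That state does not read $1-b$, a
contradiction. So there is no determinizer.
\end{proof}

The two bounds in Theorem~\ref{thm:main}(1) are optimal up to a constant factor.
The first item below is the quadratic example from the appendix
of~\cite{fjlpr17}, with scaled weights.

\begin{proposition}\label{pro:tight}
Let $k\ge2$ and $W\ge1$.
\begin{enumerate}[nosep]
\item There is an automaton with $2k+2$ states and weights in $\{0,W\}$ whose
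least achievable regret is $k^2W$.
\item The automaton $\calM_k$ of Example~\ref{ex:guess}, which has $3k$ states,
has a $2$-regret determinizer. Each of its determinizers has at least $k^2$
states.
\end{enumerate}
\end{proposition}
\begin{proof}
1) Take final states $p_0,\dots,p_k,q_0,\dots,q_k$, of which $p_0$ and $q_0$ are
initial. For $i<k$, let $p_i\tr{a,W}p_{i+1}$, $q_i\tr{a,0}q_i$ and
$q_i\tr{b,0}q_{i+1}$. For $i\le k$, let $p_i\tr{b,0}p_0$. Let $q_k$ loop on both
letters with weight $W$. A determinizer must accept $a^{k+1}$, so it follows the
run from $q_0$. Up to the $k$-th $b$, this run collects $0$ and the run from
$p_0$ collects at most $k^2W$, with equality on $(a^kb)^k$. After that, the run
from $q_0$ collects $W$ on every letter.

2) Let $\rep(u)$ be the number of pairs of equal adjacent letters in $u$ once
all $\#$ are erased. A run collects nothing before the transition on which it
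enters $\{d_1,\dots,d_k\}$, and it never leaves this set. Once it has reached
the set on a number, or read a number inside it, it counts repetitions exactly.
So every run on $u$ has weight at most $\rep(u)+1$. Consider the strategy that
guesses the last number read, or $1$ if there is none. It can miss a repetition
only on a transition $s_i\tr{y}d_y$, hence at most once. It therefore gives a
$2$-regret determinizer, and $\inter{\calM_k}\ge\rep-1$.

Let $\calD$ be an $r$-regret determinizer. Let $Z$ be the set of words in
$(\#^k\{1,\dots,k\})^+$ that lead $\calD$ to a state mapped to $s_1$. This set
is non-empty because $k\ge2$. On $Z$ we have $\inter{\calD}=0$, so
$\rep\le r+1$. Let $Z_{\max}$ be the set of words of $Z$ on which $\rep$ is
largest, and let $u\in Z_{\max}$ end with $y$. After $u\#^k$, the state of
$\calD$ is mapped to some $g_x$. We must have $x=y$, since otherwise $u\#^ky$
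would be a word of $Z$ with more repetitions. Consequently
$u\#^ky'\in Z_{\max}$ for all $y'\ne y$.

So for every $y$ there is a word $u_y\in Z_{\max}$ that ends with $y$. For
$0\le i<k$, the state reached on $u_y\#^i$ is mapped to $s_{i+1}$, and reading
$\#^{k-i}$ from it leads to a state mapped to $g_y$. These $k^2$ states are
therefore pairwise distinct.
\end{proof}

\section{Completeness of the Joker game}

\myparagraph{The Joker game}
We recall the game of~\cite{fjlpr17}. A position is a pair $(p,q)$ of states,
with Eve's token on $p$ and Adam's on $q$. In a round, Adam picks a letter $a$
that $q$ reads, and Eve picks a transition $p\tr{a}p'$. Adam then either picks a
transition $q\tr{a}q'$, or plays a \emph{joker} and picks a transition
$p\tr{a}q'$. A joker resets the energy level to the initial credit. In both
cases, the weight of Eve's transition minus that of Adam's is then added to the
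energy level, and the game goes on from $(p',q')$. Eve loses if she cannot move,
if the energy level becomes negative, or if a position with $q\in F$ and
$p\notin F$ occurs. She \emph{wins the Joker game} if, for some initial credit
and some $p_0\in I$, she wins from $(p_0,q)$ for all $q\in I$.

\myparagraph{Resolvers}
A \emph{resolver} $\sigma$ chooses an initial run $\sigma(u)$ on each word $u$
that has one, so that $\sigma(ua)$ extends $\sigma(u)$, and $\sigma(u)$ is
accepting whenever $u$ is accepted. It may use infinite memory. Given two
infinite runs $\varrho$ and $\pi$ on the same word, with prefixes $\varrho_t$
and $\pi_t$ of length $t$, we say that $\varrho$ \emph{beats} $\pi$ if
\[
\liminf_{t\to\infty}\frac{w(\varrho_t)-w(\pi_t)}{t}>0.
\]
A resolver is \emph{unbeaten} if no infinite initial run beats the run that the
resolver builds on the same word.

\begin{theorem}\label{thm:joker}
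The following statements are equivalent.
\begin{enumerate}[nosep]
\item $\calN$ is approximately $\Hom$-determinizable.
\item Eve wins the Joker game on $\calN$.
\item $\calN$ has an unbeaten resolver.
\end{enumerate}
\end{theorem}

The implication from 1 to 2 is from~\cite{fjlpr17}. Since every initial run can
be made accepting by adding fewer than $n$ letters, Theorems~\ref{thm:main}
and~\ref{thm:joker} give a dichotomy. Either regret $4n^2W$ is achievable, or
every resolver has regret $\Omega(t)$ on the words of length at most $t$.

We will derive from each of statements 2 and 3 a common kind of certificate, and
turn this certificate into a determinizer.

\myparagraph{Certificates}
Let $R\subseteq Q^2$ \emph{respect $F$}, meaning that $(p,q)\in R$ and $q\in F$
imply $p\in F$. A transition $p\tr{a}p'$ is \emph{legal} at $(p,q)\in R$ if
$(p',t)\in R$ for every $a$-successor $t$ of $p$ or of $q$. A \emph{certificate}
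consists of such a relation $R$ and a function $c:R\to\mathbb{N}$ with the
following property. For every $(p,q)\in R$ and every letter $a$ that $q$ reads,
there is a legal transition $p\tr{a}p'$ such that
\begin{equation}\label{eq:cert}
c(p',q')\le c(p,q)+w(p,a,p')-w(q,a,q')\qquad\text{for all }q\tr{a}q'.
\end{equation}
We fix such a state $p'$ and denote it by $\mv(p,q,a)$. The certificate is
\emph{initial} if $\{p_0\}\times I\subseteq R$ for some $p_0\in I$.

\begin{lemma}\label{lem:legal}
Let $R$ respect $F$, and consider rounds without jokers. Suppose that from every
position of $R$, Eve has a strategy that always answers with a legal transition
and under which Adam's run never beats hers. Then $(R,c)$ is a certificate for
some $c$.
\end{lemma}
\begin{proof}
Consider the energy game on $R$ with these rounds, in which Eve is restricted to
legal transitions. Positions where Adam has no letter get a loop of weight $0$.
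By hypothesis, there is no position from which Adam can force the limit superior
of the average weight to be negative. By (F2), each position $(p,q)$ has a
finite least winning credit $c(p,q)$. The first move of a strategy that wins
with this credit satisfies~\eqref{eq:cert}.
\end{proof}

\begin{proposition}\label{pro:cert}
An automaton with an initial certificate has a determinizer.
\end{proposition}

The proof takes three lemmas. The first is the transitivity argument
of~\cite{fjlpr17}.

\begin{lemma}\label{lem:trans}
If $\calN$ has an initial certificate, then it has one whose relation is
transitive.
\end{lemma}
\begin{proof}
Given $(R,c)$, let $R'=R\cup(R\circ R)$. Let $c'(p,t)$ be the least of the
values $c(p,t)$ and $c(p,q)+c(q,t)$, for $q\in Q$, that are defined. Clearly
$R'$ respects $F$. Let $(p,t)\in R'$, and let $t$ read $a$. If $c'(p,t)=c(p,t)$,
the move $\mv(p,t,a)$ still works. Otherwise $c'(p,t)=c(p,q)+c(q,t)$ for some
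$q$, and we put $q'=\mv(q,t,a)$ and $p'=\mv(p,q,a)$. For every $t\tr{a}t'$, both
$(p',q')$ and $(q',t')$ are in $R$. Adding their two instances
of~\eqref{eq:cert} gives~\eqref{eq:cert} for $c'$. Also, $(p',p'')\in R$ for
every $a$-successor $p''$ of $p$. So $(R',c')$ is a certificate. Repeat this
until the relation stops growing.
\end{proof}

Fix an initial certificate with $R$ transitive, and let $K=\max c$. On the set
$P=\{p\mid(p,p)\in R\}$, define the equivalence $p\sim q$ by
$(p,q),(q,p)\in R$. A transition $p\tr{a}p'$ is \emph{safe} if $(p',p'')\in R$
for every $a$-successor $p''$ of $p$. Legal transitions are safe, and safe
transitions end in $P$.

\begin{lemma}\label{lem:classes}
The states of a $\sim$-class $C$ are all final or all non-final, and they read
the same letters. For each such letter $a$, all safe $a$-transitions from $C$
end in a single class, denoted by $Ca$.
\end{lemma}
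\begin{proof}
The first sentence follows from the definition of a certificate. Let $p\sim q$,
let $p\tr{a}p'$ and $q\tr{a}q'$ be safe, and put $p_1=\mv(p,q,a)$. We have
$(p',p_1)\in R$ by safety and $(p_1,q')\in R$ by legality. So $(p',q')\in R$,
and $(q',p')\in R$ by symmetry.
\end{proof}

\myparagraph{Critical states}
The move $\mv(p,q,a)$ depends on Adam's token, which a determinizer does not
see. To remove this dependence, we arrange several tokens in a cycle and let
each of them play against the next one. This is possible because, in a round,
Eve moves before Adam does.

View each class $C$ as a complete directed graph with loops, weighted by $c$.
Let $\lambda(C)\in[0,K]$ be the least mean weight of a non-empty closed walk in
$C$. It is attained by a simple cycle. For $p,q\in C$, define
\[
\varphi(p,q)=\min\Big\{\sum_{i<k}\big(c(p_i,p_{i+1})-\lambda(C)\big)\ \Big|\
k\ge1,\ p_0,\dots,p_k\in C,\ p_0=p,\ p_k=q\Big\}.
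\]
The minimum exists because no closed walk is negative for the weights
$c-\lambda(C)$. The function $\varphi$ satisfies the triangle inequality, and we
have $\varphi(p,p)\ge0$ and $\varphi(p,q)\le K$. It follows that
$\varphi(p,q)\ge-\varphi(q,p)\ge-K$. As in max-plus spectral
theory~\cite{bcoq92}, we call a state $e$ \emph{critical} if $\varphi(e,e)=0$.
Every class has a critical state, for instance any state on a cycle of least
mean weight.

\begin{lemma}\label{lem:critical}
Let the states of a class $C$ read $a$. Then $\lambda(Ca)\le\lambda(C)$. If
equality holds, then every critical state $e\in C$ has a safe transition
$e\tr{a}e'$ to a critical state such that
\begin{equation}\label{eq:critical}
\varphi(e',q')\le\varphi(e,q)+w(e,a,e')-w(q,a,q')
\qquad\text{for all $q\in C$ and all safe }q\tr{a}q'.
\end{equation}
\end{lemma}
\begin{proof}
Take a walk $p_0,\dots,p_k$ in $C$ with $k\ge1$. Put $p'_i=\mv(p_i,p_{i+1},a)$
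for $i<k$, and let $p_k\tr{a}p_k'$ be any safe transition. Then
$p'_0,\dots,p'_k$ is a walk in $Ca$. Summing~\eqref{eq:cert} along the walk
gives
\begin{equation}\label{eq:chain}
\sum_{i<k}c(p'_i,p'_{i+1})\le\sum_{i<k}c(p_i,p_{i+1})
+w(p_0,a,p'_0)-w(p_k,a,p'_k).
\end{equation}
Note that $p'_0$ does not depend on the choice of $p'_k$. If the walk is closed
and has mean weight $\lambda(C)$, we may choose $p'_k=p'_0$. The last two terms
then cancel, and we get $\lambda(Ca)\le\lambda(C)$.

Suppose that $\lambda(Ca)=\lambda(C)$, and let $e\in C$ be critical. For
$q\in C$, apply~\eqref{eq:chain} to a walk that attains $\varphi(e,q)$, and
subtract $k\lambda(C)$ from both sides. We obtain a safe transition
$e\tr{a}x_q$ such that
\begin{equation}\label{eq:bellman}
\varphi(x_q,q')\le\varphi(e,q)+w(e,a,x_q)-w(q,a,q')
\qquad\text{for all safe }q\tr{a}q'.
\end{equation}
Put $e'=x_e$. Since $\varphi(e,e)=0$, the instance of~\eqref{eq:bellman} for the
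state $e$ and the safe transition $e\tr{a}x_q$ reads
\[
\varphi(e',x_q)\le w(e,a,e')-w(e,a,x_q).
\]
For $q=e$ this gives $\varphi(e',e')\le0$, so $e'$ is critical. For arbitrary
$q$, adding it to~\eqref{eq:bellman} and using the triangle inequality
gives~\eqref{eq:critical}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:cert}]
Let $p_0\in I$ satisfy $\{p_0\}\times I\subseteq R$. In particular $p_0\in P$.
We define a deterministic automaton $\calD$ whose states are the pairs $(p,e)$
with $p\sim e$ and $e$ critical. Its initial state is some such pair
$(p_0,e_0)$. Let $C$ be the class of $p$, and let $p$ read $a$. Then $(p,e)$
moves on $a$ to $(\mv(p,e,a),e')$, where $e'$ is chosen as follows.
\begin{itemize}[nosep]
\item If $\lambda(Ca)=\lambda(C)$, then $e'$ is given by
Lemma~\ref{lem:critical}.
\item Otherwise $e'$ is a fixed critical state of $Ca$. We call such a step a
\emph{drop}.
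\end{itemize}
Weights and final states are taken from the first component, so
$\calD\in\Hom(\calN)$.

Let $\varrho$ be an accepting run of $\calN$ on a word $u$. Starting from $p_0$
and answering $\varrho$ with $\mv$ produces an accepting run $\varrho'$ made of
safe transitions. By~\eqref{eq:cert}, $w(\varrho)\le w(\varrho')+K$. By
Lemma~\ref{lem:classes}, $\calD$ reads $u$, and both of its components always
lie in the class of the current state of $\varrho'$. Hence $\calD$ accepts $u$.

Along $u$, the value of $\lambda$ never increases, and it takes at most $n$
values. So there are fewer than $n$ drops, and they cut $u$ into at most $n$
factors. On each factor, the second component of $\calD$ follows a run of
$\calN$. By~\eqref{eq:critical}, the run $\varrho'$ collects at most $2K$ more
than the second component there. By~\eqref{eq:cert}, the second component
collects at most $K$ more than the first. On a drop, $\varrho'$ collects at most
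$2W$ more than $\calD$. Altogether,
$w(\varrho)\le\inter{\calD}(u)+K+n(3K+2W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joker}]
Assume statement 1. An $r$-regret determinizer induces a resolver $\sigma$. Any
initial run $\varrho$ on a word $u$ can be made accepting by adding fewer than
$n$ letters, so $w(\varrho)\le w(\sigma(u))+r+2nW$. Thus $\sigma$ is unbeaten.
It also wins the Joker game with credit $r+2nW$. To see this, take for $\varrho$
the run that follows Eve's token up to the last joker and Adam's token from then
on, or simply Adam's run if he has played no joker.

Assume statement 2, and fix winning strategies from the positions $(p_0,q)$ with
$q\in I$. Let $R$ be the set of positions that occur in plays consistent with
them, and let $c(p,q)$ be the least energy level with which $(p,q)$ occurs. At
an occurrence with this level, Eve's answer to any letter is legal and
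satisfies~\eqref{eq:cert}. So $(R,c)$ is an initial certificate.

Assume statement 3, with an unbeaten resolver $\sigma$. Let $R$ be the set of
pairs $(p,q)$ such that, for some word $u$, the run $\sigma(u)$ ends in $p$ and
some initial run on $u$ ends in $q$. This relation respects $F$. From such a
pair, let Eve play as $\sigma$ does after $u$. Her moves are legal. Adam's run
never beats hers, since finite prefixes do not affect whether one run beats
another. Lemma~\ref{lem:legal} gives a certificate, and the empty word shows
that it is initial.

In the last two cases, statement 1 follows from Proposition~\ref{pro:cert}.
\end{proof}

\section{Deciding history-determinism of limit-average automata}

\myparagraph{Limit-average automata}
In this section $\calN$ has a single initial state $\iota$, and every state is
reachable, is final, and reads every letter. Fix one of the two value functions
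$\Val(\varrho)=\liminf_t w(\varrho_t)/t$ and
$\Val(\varrho)=\limsup_t w(\varrho_t)/t$. The value of an infinite word is the
supremum of $\Val$ over the initial runs on it. The automaton is
\emph{history-deterministic} if some resolver attains this value on every
infinite word. Rational weights and parallel transitions, which are allowed
in~\cite{bl23}, reduce to our setting by scaling and by keeping only the
heaviest of any parallel transitions.

\myparagraph{Token games}
A position of the \emph{$k$-token game}~\cite{bk18,bl23} is a tuple
$(p;q_1,\dots,q_k)$. In each round, Adam picks a letter, Eve moves her token
from $p$, and then Adam moves each of his $k$ tokens. Eve wins a play if the
value of her run is at least the value of each of his runs.

\begin{theorem}\label{thm:limavg}
For either value function, the following statements are equivalent.
\begin{enumerate}[nosep]
\item $\calN$ is history-deterministic.
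\item Eve wins the two-token game from $(\iota;\iota,\iota)$.
\item As an automaton on finite words, $\calN$ is approximately
$\Hom$-determinizable.
\end{enumerate}
They are decidable in polynomial time. When they hold, one can compute in
polynomial time an equivalent deterministic limit-average automaton with at most
$n$ states.
\end{theorem}
\begin{proof}
Assume statement 3. All states are final, so on every prefix of an infinite
word, the run of an $r$-regret determinizer is at most $r$ below any initial
run. This gives statement 1. Statement 1 implies statement 2, since Eve can
ignore Adam's tokens.

Assume statement 2. Let $R$ be the set of pairs $(p,q)$ such that Eve wins the
two-token game both from $(p;p,p)$ and from $(p;p,q)$. It contains
$(\iota,\iota)$ and respects $F$. We check the hypothesis of
Lemma~\ref{lem:legal}.

Let $(p,q)\in R$. Then Eve wins the four-token game from $(p;p,p,p,q)$, by the
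composition argument of~\cite{bk18}. She keeps two auxiliary tokens, both
starting at $p$. The first plays a winning two-token strategy against Adam's
tokens 1 and 2, and the second does so against his tokens 3 and 4. Her own token
plays a winning two-token strategy against the two auxiliary tokens.

In the game of Lemma~\ref{lem:legal} from $(p,q)$, Eve uses this four-token
strategy. She treats Adam's token as token 4, and imagines that tokens 1, 2 and
3 copy her moves. The value of her run is then at least that of Adam's. For both
value functions, a run that beats another has a strictly larger value. So Adam's
run does not beat hers.

It remains to see that her moves are legal. Suppose she plays $x\tr{a}x'$ at the
imagined position $(x;x,x,x,y)$, and let $t$ be an $a$-successor of $x$ or of
$y$. In the four-token game, Adam could answer by moving tokens 1 and 2 to $x'$
and one of his other tokens to $t$. The resulting position is winning for Eve,
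because $\Val$ does not depend on finite prefixes. She still wins if two of
Adam's tokens are removed, as she can imagine arbitrary moves for them. So she
wins the two-token game from $(x';x',x')$ and from $(x';x',t)$, which means that
$(x',t)\in R$. Lemma~\ref{lem:legal} and Proposition~\ref{pro:cert} now give
statement 3.

Theorem~\ref{thm:main} decides statement 3 in polynomial time. On a positive
instance, the two automata it returns accept all finite words, and their
functions differ by a bounded amount. They thus give the same value to every
infinite word. The first is a determinizer, so this value is that of $\calN$,
and the second has at most $n$ states.
\end{proof}

\section{Further research directions}

Our algorithm solves a linear program in each round. The MDP involved is
special, since on positive instances an online strategy does as well as the best
run chosen in hindsight. It would be useful to exploit this in a purely
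combinatorial algorithm of low degree.

The least achievable regret is either infinite or at most $4n^2W$, while
computing it exactly is \EXPT-hard~\cite{fjlpr17}. We do not know within which
multiplicative factor it can be approximated in polynomial time.

Finally, our arguments rely on the existence of an online strategy. They give no
new bound on the delay needed for general determinization, where the gap between
the exponential examples of~\cite{fjlpr17} and the primitive recursive bounds
of~\cite{aas26b} is large.

\end{document}
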